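# Hierarchical self-assembly in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study assembly time in the hierarchical (two-handed) variant of Winfree's abstract Tile Assembly Model. Adleman, Cheng, Goel, and Huang (STOC 2001) asked whether this model can assemble an $n\times n$ square faster than the $\Theta(n)$ time of single-tile growth. Chen and Doty (SODA 2012) defined a kinetic model for the question, assembled a thin rectangle in time $O(n^{4/5}\log n)$, and left the optimal time open. We show that in their model the optimal time for a square is $(\log n)^{\Theta(1)}$. For every $n$, a temperature-2 system with polylogarithmically many tile types strictly self-assembles the $n\times n$ square in polylogarithmic expected time, and every system needs time $\Omega(\log n)$. Up to a polylogarithmic scale factor, the upper bound extends to every shape with polylogarithmically many corners and no long, thin corridor. Thus rigid tiles that only stick together can achieve the exponential speedup previously obtained with moving parts.

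## 1 Introduction

In algorithmic self-assembly, a designer chooses square tiles with glues on their sides, and random collisions in solution do the rest. The standard description of this process is Winfree's abstract Tile Assembly Model (aTAM) [9]. In its *seeded* version, tiles attach one at a time to a growing assembly. In its *hierarchical* version, any two assemblies may attach.

Adleman, Cheng, Goel, and Huang [1] showed that the optimal seeded time for an $n\times n$ square is $\Theta(n)$, and asked whether hierarchical assembly is faster (see also [6]). Repeatedly joining halves suggests polylogarithmic time, but conservation of mass stands in the way. An assembly of $k$ tiles has concentration at most $1/k$, so waiting for it at any one position takes time $k$.

Chen and Doty [3] turned this observation into a lower bound, linear in the diameter, for "partial order" systems. They also showed that other systems can be faster: for infinitely many $n$, a thin rectangle of length $n$ assembles in time $O(n^{4/5}\log n)$. They asked for the optimal time for a square, and for a shape of diameter $n$. These are the best published bounds we know. Polylogarithmic time has been achieved in *active* models, whose components move or insert themselves [5, 10].

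We obtain three results. First, every system needs time $\Omega(\log n)$ for an $n\times n$ square (Theorem 3.1). Second, time $(\log n)^{O(1)}$ suffices for every $n$ (Theorem 4.1). Third, the same method assembles a large class of shapes, including every fixed shape at large scales (Theorem 4.2).

The starting point of the upper bound is the "binding parallelism" of [3]: an assembly that can bind in many positions binds sooner. We construct a fractal *connector* whose number of binding positions is proportional to its **area**. This cancels the loss in concentration, so solid assemblies of every size attach in polylogarithmic time.

Connectors create two difficulties. An assembly lands at a random offset, and its far end cannot tell that it has landed. We overcome both with an array of assemblies that first grow and then shrink in size. The array carries a message over a long distance and reveals its own total offset through the Chinese remainder theorem. Such arrays let us fill a rectangle recursively, and the same procedure manufactures the assemblies from which the arrays are made.

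We use several known techniques: zig-zag computation [7], blocks that compute what to pass to their neighbors [8], and cooperative binding to prevent unwanted nucleation [2]. As in [3], consumers are kept scarcer than what they consume. Our systems have a unique terminal shape but many terminal assemblies. This is inherent in the method, since by [4] overlapping placements of one assembly cannot agree on their overlap in a system with bounded assemblies.

Section 2 is needed for Sections 3 and 4, which are independent of each other.

## 2 The hierarchical model and its time complexity

A *tile type* is a unit square with a glue on each side, and each glue has a nonnegative integer strength. An *assembly* is a connected placement of tiles on $\mathbb Z^2$, taken up to translation. Equal abutting glues bind. An assembly is *$\tau$-stable* if every cut breaks bonds of total strength at least $\tau$.

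A *hierarchical tile assembly system* (TAS) is a pair $\mathcal T=(T,\tau)$, where $T$ is a finite set of tile types. Single tiles are *producible*, and so is every stable union of two nonoverlapping producible assemblies. A producible assembly is *terminal* if no producible assembly can attach to it. A *shape* is a finite connected set of lattice squares. The system *strictly self-assembles* a shape if every terminal assembly has that shape.

We use the definition of time from [3] without change. Initial concentrations $C:T\to[0,1]$ satisfy $\sum_r C(r)\le1$. Each way of attaching $\alpha$ to $\beta$ is a separate reaction. The concentrations $[\alpha](t)$ follow mass-action kinetics, in which that reaction has rate $[\alpha](t)[\beta](t)$, halved if $\alpha=\beta$.

One copy of a tile type $s$ is the *timekeeper*. While it lies in an assembly $\alpha$, each way of attaching $\beta$ to $\alpha$ occurs at rate $[\beta](t)$. The assembly time $\mathsf T(\mathcal T,C,s)$ is the expected time until the timekeeper lies in a terminal assembly.

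**Lemma 2.1** (Conservation of Mass [3]). *For all $t$, $\sum_\beta|\beta|\,[\beta](t)\le 1$.*

**Lemma 2.2.** *Suppose there are finitely many producible assemblies and none contains $s$ twice. If $\alpha$ contains $s$, then the timekeeper lies in $\alpha$ at time $t$ with probability $[\alpha](t)/C(s)$.*

*Proof.* As $\alpha$ ranges over the assemblies containing $s$, both quantities solve the same linear differential equations with the same initial values. The coefficients are the concentrations of the assemblies not containing $s$. ∎

## 3 Time complexity lower bound for squares

Intuitively, a nearly finished square has few places left to put anything, so its number of holes decays at most exponentially.

**Theorem 3.1.** *Let $n$ be sufficiently large, and let $\mathcal T$ strictly self-assemble the $n\times n$ square. Then $\mathsf T(\mathcal T,C,s)\ge\frac13\ln n$ for all $C$ and $s$.*

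*Proof.* We may assume that the expectation is finite. Then, almost surely, the timekeeper visits only assemblies that fit in an $n\times n$ square. For such an $\alpha$, put
$$h=n^2-|\alpha|,\qquad f(\alpha)=\ln\min(h+1,\,n^{1/3}).$$
Fix $\beta$ and let $g=h-|\beta|$. We claim that the decrease in $f$, summed over all attachments of $\beta$ whose result fits, is at most $|\beta|$. Order positions lexicographically.

Suppose $h<n$. Then $\alpha$ determines the square containing it. The first tile of $\beta$ must occupy one of the first $g+1$ holes, so there are at most $g+1$ attachments. Each lowers $f$ by at most $\ln\frac{h+1}{g+1}\le\frac{|\beta|}{g+1}$.

Suppose $h\ge n$. Then $f$ decreases only if $g+1<n^{1/3}$, in which case $|\beta|>n-n^{1/3}$. The first tile of the union is among the first $g+1$ positions of its square, and it is the first tile of $\alpha$ or of $\beta$. Once that assembly is placed, the other has at most $g+1$ placements. The total decrease is therefore at most $2n^{2/3}\cdot\frac13\ln n\le|\beta|$.

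By the claim and Lemma 2.1, $f$ decreases at expected rate at most 1 until the assembly is terminal. It starts at $\frac13\ln n$ and ends at 0. ∎

## 4 Assembly of a shape in polylogarithmic time

**Theorem 4.1.** *For every $n\ge2$ there are a hierarchical TAS $\mathcal T=(T,2)$, concentrations $C$, and $s\in T$ such that $\mathcal T$ strictly self-assembles the $n\times n$ square, and both $|T|$ and $\mathsf T(\mathcal T,C,s)$ are at most $(\log 2n)^{O(1)}$. Every producible assembly can grow into the square.*

A *corridor* of a shape is a rectangle inside it with two opposite sides on its boundary. The *length* of the corridor is the length of those sides, and its *width* is the distance between them. A shape is *$M$-wide* if every corridor of width $d$ has length at most $Md^2$.

**Theorem 4.2.** *Let $U$ be an $M$-wide shape with $m$ corners and diameter at most $n$, and let $L\ge m+M+\log n$. There is an integer $B=L^{O(1)}$, depending only on $L$, such that the conclusions of Theorem 4.1 hold for $U$ scaled by $B$, with the bound $L^{O(1)}$ on tile types and time.*

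For example, any shape $S$ scaled by $c$ is $|S|$-wide and has $O(|S|)$ corners. So $S$ assembles at scale $cB$ in time polynomial in $|S|$ and $\log c$.

Throughout, $L$ is large and *polynomial* means at most $L^{O(1)}$. We choose three polynomial parameters, in this order:

1. $N=\Theta(L^3)$, which bounds the length of a message.
2. $K$, which separates the size of a rectangle from the sizes of the assemblies used to fill it.
3. $B$, the side of a block of tiles called a *cell*.

Lengths and areas are measured in cells unless stated otherwise.

### 4.1 Warm-up: A connector with many binding positions

Let $u\ge16$ be a power of two, called the *scale*. We construct a *socket* and a *plug*, of area $O(u^3)$, that fit together at each of the $\Theta(u^3)$ offsets in
$$V(u)=\{v\in\mathbb Z^2: |v_x|<u^2/2,\ |v_y|<u/2\}.$$
The plug will come in a few variants.

Put $t_{-1}=u^2$, $t_0=u$, and $t_{g+1}=2^{\lceil(\log_2 t_g)/2\rceil}$. Stop at the first $G\geq 0$ with $t_G\le256$. Then $G=O(\log\log u)$, and
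$$16\,t_{g+1}\le t_g\le t_{g+1}^2\qquad(-1\le g<G).$$

**The socket.** A *$g$-box* is a rectangle $[0,8t_{g-1})\times[0,16t_g)$ in its own local coordinates. Its layer $y<t_g$ is its *tooth*. If $g<G$, its layer $t_g\le y<9t_g$ is divided into $(g+1)$-boxes, reflected so that their $x$-axes point up and their $y$-axes point right. The rest of the box is its *channel*. The socket is the union of all the teeth inside one 0-box.

```
       channel          +================================  shaft g
                        |
   #:::    #:::    #::: |  #:::    #:::    #:::
   #:::    #:::    #:---+  #:::    #:::    #:::
   #:::    #:::    #:::    #:::    #:::    #:::
   ################################################
```
*Figure 1. A $g$-box, not to scale. Teeth are drawn with `#`, and dots stand for smaller boxes. Three consecutive shafts of the plug are shown.*

**The plug.** At offset $v\in V(u)$, the plug starts at $q_0=(10.5u^2,\,11.5u)+v$. We maintain the invariant that, in the coordinates of some $g$-box,
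$$q_g\in[10t_{g-1},11t_{g-1})\times[11t_g,12t_g).$$
*Shaft $g$* runs from $q_g$ in the negative $x$-direction to a point $q_{g+1}$. It has thickness $t_g$, on the positive $y$-side. Its length is $7t_{g-1}+\sigma_gt_{g+1}$ if $g<G$, and $7t_{G-1}$ if $g=G$.

For $g<G$, choose $\sigma_g\in\{0,\dots,15\}$ so that the abscissa of $q_{g+1}$, modulo $16t_{g+1}$, lies in $[11t_{g+1},12t_{g+1})$. The invariant then holds for the $(g+1)$-box below $q_{g+1}$.

From the end of shaft $G$, a *pin* one cell wide descends to the tooth of its box. Its last cell is the *tip*. The *variant* $\sigma(v)$ consists of $\sigma_0,\dots,\sigma_{G-1}$ and the length of the pin.

The *sleeve* is the union of two overlapping rectangles,
$$[0,9u^2)\times[0,16u)\qquad\text{and}\qquad q_0+[-2u^2,0)\times[-2u,3u).$$
The first is fixed relative to the socket, and the second relative to $q_0$. Every variant started at $q_0$ stays inside the sleeve. The cells of the sleeve outside the socket and plug form two *halves*, one on each side of the plug.

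**Lemma 4.3.** *There are $(\log u)^{O(1)}$ variants. At each offset $v\in V(u)$, variant $\sigma(v)$ avoids the socket and touches a tooth with its tip. The socket, the plug, and each half can be partitioned into $O(1)$-wide shapes with $O(1)$ corners. These shapes form a tree of depth $O(\log\log u)$ in which each shape borders its parent. The tree of a half can be rooted beside the tip.*

*Proof.* There are at most $256\cdot16^G$ variants. Shaft $g$ lies between heights $11t_g$ and $13t_g$ and ends at an abscissa in $[2t_{g-1},4t_{g-1})$. It therefore passes only through channels, or through the sleeve outside the 0-box.

Each tooth stands on the tooth of the enclosing box, and each shaft borders the preceding shaft. This gives the trees for the socket and the plug.

The plug cuts one channel of each generation into a rectangle and an L-shape. It also cuts the part of the sleeve outside the 0-box in two. These parts form two chains leading outward from the tip, one on each side. Every other channel opens onto the channel of its enclosing box, wholly on one side of the plug, and we make it a child of the part it opens onto.

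All corridors in generation $g$ have width $\Omega(t_g)$ and length $O(t_{g-1})=O(t_g^2)$. The pin has bounded size. ∎

### 4.2 General techniques: cells and plans

A side of a cell can show a message of $O(N)$ bits and some flags. There are three kinds of cell.

- An *ordinary cell* grows where a neighbor shows a start flag. It reads that neighbor's message, and a fixed polynomial-time algorithm determines what its other three sides show.
- A *join* grows where two neighbors, on adjacent sides, show a matching pair of join flags. It passes both messages, with a start flag, to the side opposite the first neighbor. Each use of joins below has its own pair of flags.
- A *root* grows from a special *root tile* and shows a hard-coded message with a start flag.

There are also polynomially many *plug names*. A side of an ordinary cell may be a *site*, which accepts some set of names, or a *tip*, which has one name. A tip binds with strength 1 to a site accepting its name, with the two cells aligned.

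**Lemma 4.4.** *For a polynomial $B$, cells can be implemented at temperature 2 with polynomially many tile types. Apart from root tiles, they are built from* bricks*, which are single tiles or dominoes. Apart from tips binding to sites, the only reactions are the formation of a domino from its two tiles and the placement of a free brick at its intended position.*

*Proof.* The tiles of a domino share a strength-2 glue used nowhere else. A root tile likewise has a private strength-2 glue, which binds one companion brick. Every other brick has two strength-1 input glues, supplied by two *different* earlier bricks (counting a root tile as a brick). A domino has one input on each tile. Glues inside a cell record their direction, their position, the kind and orientation of the cell, and $O(1)$ data bits.

To add a row to a rectangle of tiles, place a domino on two tiles belonging to different bricks, and complete the row with single tiles. Rows running in alternate directions simulate a Turing machine, as in [7].

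An ordinary cell begins with a domino on the two glues that constitute the start flag. It grows a central strip, which reads the message and runs the algorithm. It then grows two flanking strips, column by column, which carry the results to the lateral sides. A join is filled with single tiles, beginning at the corner between its flags, and these tiles accept whatever its two input sides show. A root is built by adding hard-coded rows and columns to the root tile and its companion.

Each plug name has its own position on a side. A site shows an output glue there for each name it accepts, and a tip shows one input glue there. The fact that a cell is a tip is copied into all its later glues, so the tile bearing that input glue fits in no other cell.

One tile of a domino has only one input, and no free brick supplies both inputs of another. Hence nothing nucleates without a root tile. The first brick of a cell requires the flags, and each later brick requires an earlier brick of the same cell, which fixes its position. ∎

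A *plan* is a rooted tree of disjoint shapes, each entered from an adjacent cell of its parent. Its depth, and the numbers of corners and the wideness parameters of its shapes, are bounded by a fixed polynomial in $N$. It has a description of $O(L^3)$ bits, from which one can compute in polynomial time each shape and what each boundary cell should show. A plan may contain very many shapes. The trees of Lemma 4.3 are plans.

We reduce the filling of plans to the filling of rectangles. An $a\times b$ rectangle with $a\ge b$ is *fat* if $a\le(b/K)^2$, and *small* if $a\le K^6$.

A *call* fills a fat or small rectangle, starting from one cell on its *entry side*. Unless the rectangle is small, that cell must be within a small constant fraction $\delta$ of the side's length from its midpoint. The call receives a *continuation*, which is the description of a plan together with the name of one of its rectangles. It makes the cells on the other three sides show what the continuation prescribes. We implement calls in Section 4.4.

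**Lemma 4.5.** *Let $K$ be a sufficiently large polynomial. Any shape of a plan, entered at any cell $e$, can be partitioned into fat or small rectangles that form a tree of polynomial depth rooted at $\{e\}$. Each rectangle other than $\{e\}$ is entered at the middle of its entry side, from a non-entry side of its parent, and its entry side is interior to the shape. The rectangle containing a given cell, and its parent, can be computed in polynomial time.*

*Proof.* Let the shape be $M$-wide. Draw horizontal and vertical lines through its corners and along the sides of $e$. Subdivide each interval between consecutive lines into $O(L)$ parts, so that the first and last have length 1 and neighboring parts differ by a factor of at most 4. Let $m'$ bound the number of rows and of columns in the resulting grid, and put $M'=16Mm'^2$.

A *move* enters a grid rectangle $Y$ from a neighbor, through a side of length $s$. Call it *allowed* if the other dimension $t$ of $Y$ is at most $M's^2$. After an allowed move, $Y$ can be cut as required, provided $K\ge16M'$:

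- If $t<s$, cut $Y$ into rectangles of depth $t$ and breadth between $t$ and $2t$. Each is fat or small, and each is entered directly from the neighbor.
- If $t\ge s\ge4K^2$, cut $Y$ into a chain of $O(M'K^2)$ fat rectangles of breadth $s$.
- Otherwise $Y$ is small.

It remains to show that allowed moves reach every grid rectangle, since a breadth-first search tree then gives the partition. Suppose $X$ is reachable but the move into its neighbor $Y$ is not allowed. By symmetry, $Y$ lies above $X$ and has width $w$ and height $h>M'w^2$.

Since $h>1$, the line between $X$ and $Y$ passes through no corner. Their two rows therefore meet the shape in the same columns. The maximal run of these columns containing $Y$ is a corridor of length $h$, so one of its columns has width at least $\sqrt{h/M}/m'\ge\sqrt{h/M'}$.

Walk from $X$ toward that column, stopping at the first column of width at least $\sqrt{h/M'}$. Move up, and walk back to $Y$. The upward move is allowed. So are the horizontal moves, because both rows have height at least $h/4$ and every column visited has width at most $4\sqrt{h/M'}$. ∎

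### 4.3 Sending a message over a long distance

A *jump* carries an $N$-bit message between two *stations*. These are squares of side $\Theta(N)$, with a large constant, grown cell by cell. We describe an eastward jump. The other directions are rotations of it.

A jump of *order* $J\ge1$ is an array of *pieces* $(r,i)$, with rows $0\le r\le N$ and columns $1\le i\le2J$. The pair $(r,i)$ is the piece's *role*. Column $i$ has scale
$$u_i=16\cdot2^{\min(i,\,2J-i)}.$$
A column 0, of scale 16, is built as part of the departure station.

Each piece grows in solution from its own root, by a plan. It attaches by two plugs to sockets on two earlier pieces:

| Piece | *Tight* contact with | *Loose* contact with |
|---|---|---|
| $(r,i)$, $r\ge1$ | $(r-1,i)$ | $(r,i-1)$ |
| $(0,i)$ | $(0,i-1)$ | $(1,i-1)$ |

Each contact is a connector at the scale of the piece that owns the socket. Since tips have strength 1, both contacts are required.

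**Layout.** Measure column $i$ in *units* of $u_i^2$ horizontally and $u_i$ vertically, and let $H$ be a large constant. The *body* of piece $(r,i)$ is a Z-shaped bar, 20 units thick. It enters the column at height $rHu_{i-1}$ and leaves at height $rHu_i$. The vertical segments of the bars are $H$ units apart. Higher rows turn first when the scale grows and last when it shrinks, so the bars are nested.

The contact with $(r,i-1)$ is at the west end of the bar. East of all the turns, short branches of adjacent bars face each other horizontally and hold the contact between $(r-1,i)$ and $(r,i)$. Two more branches, between rows 0 and 1, hold the contact between $(1,i-1)$ and $(0,i)$. Parts that are not joined are kept 100 units apart.

The root of a piece lies at the end of a dead-end branch, which meets the bar in a T-junction between the two plugs. The junction and its three arms, each 10 units long, are separate shapes in the plan of the piece.

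A column measures $\Theta(N)$ units each way, and a jump has length $\Theta(N4^J)$. A piece of scale $u$ has area $O(Nu^3)$, and its body has $O(1)$ corners. We use only orders whose jumps have length at most $n$.

**Offsets.** Let $d(r,i)$ be the displacement of a piece from its position in this drawing, with $d(r,0)=0$. The offset of a contact is the displacement of the later piece minus that of the earlier one. Tight contacts of pieces in column $i$ are restricted to offsets in
$$W_i=\left\{v\in\mathbb Z^2:\ |v_x|\le \frac{u_i^2}{100N},\ \ |v_y|\le\frac{u_i}{100N}\right\}.$$
Thus $|W_i|\ge u_i^3/(100N)^2$ and $W_{2J}=\{0\}$. Loose contacts may use every offset of their connector.

**Labels.** Let $p_r$ be the $r$th prime. A piece in row $r\ge1$ has a *label*, consisting of a bit and an element of $\mathbb Z_{p_r}^2$. In column 0, the label is the $r$th message bit together with 0.

The *type* of a piece consists of its direction, order, role, label, and two plug variants. A plug name specifies a type and one of its two plugs.

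The upper side of each cell on top of a $G$-tooth is a site. It accepts a name exactly when all of the following hold:

1. The direction, order, and role are those required by the table.
2. Placing the tip there gives a permitted offset $v$, and the plug's variant is $\sigma(v)$.
3. For a loose contact within row $r$, the new label has the same bit, and its residue is the old residue plus $v$.

The cell can compute this set from its position in the socket and the type of its piece.

Let $\Pi$ be the number of piece types plus one. By Lemma 4.3, $\Pi$ is polynomial. It does not depend on $K$ or $B$.

**Lemma 4.6.** *For every choice of tight offsets in the sets $W_i$:*

1. *Every loose offset is permitted. Bodies and sleeves are disjoint, and two of their edges that face each other across free space are at least $u$ apart, where $u$ is the larger of their scales.*
2. *Given the two predecessors of a piece, each $v\in W_i$ is the tight offset of exactly one type that binds to both.*
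3. *All pieces in column $2J$ have the same displacement $d$. Their labels determine $d$ and the message.*

*Proof.* The displacements of two pieces in the same or adjacent columns differ by a signed sum of at most $2N+1$ tight offsets. Adjacent scales differ by a factor of 2, so this difference is less than half a unit of either column in each coordinate. Pieces in nonadjacent columns are separated by a whole column. This proves (1).

A tight offset determines the loose offset, and hence both variants and the label. With Lemma 4.3, this gives (2).

By induction along row $r$, the label of $(r,i)$ is the $r$th message bit together with $d(r,i)\bmod p_r$. Since $W_{2J}=\{0\}$, the displacements in the last column agree. The product of the primes is at least $2^N$, so the Chinese remainder theorem determines $d$. ∎

The bars of the last column end on a common vertical line, where they show their labels. The bar of row 0 has a hook that forms a corner with the end of row 1. A join grows in this corner, which exists only when both pieces are attached. It starts a line of cells that climbs past the other rows and reads each label with a further join.

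The last cell of this line knows the message and its own exact position relative to the departure station. It grows the arrival station, whose west side contains the hook and the line.

### 4.4 Construction of a fast-assembling rectangle

We now implement a call on a rectangle $R$. A small rectangle is filled cell by cell. Otherwise $R$ is fat, say of width $a$ and height $b\le a$, and $b\ge K^4$.

Intuitively, a few jumps start recursive calls along the three non-entry sides. The irregular space around the jumps is filled separately, and nothing outside $R$ waits for it.

**The frame.** Cut from each end of $R$ a rectangle of width about $a/200$ and height $b$. Between them, cut from the top and bottom a row of height about $b/10$, divided into rectangles of width about $a/200$. Omit the end rectangle or row on the entry side. If an end rectangle is omitted, extend the rows to that side.

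These *frame rectangles* are fat, and the rest of $R$ is the *interior*. Each frame rectangle is entered from the side facing the interior and is filled by a call with the same continuation as $R$. Every cell on a non-entry side of $R$ then lies on a non-entry side of a frame rectangle.

**The skeleton.** For each possible entry side, fix a rectilinear tree with $O(1)$ edges, drawn in coordinates normalized by $a$ and $b$. It joins the midpoint of the entry side to the midpoints of the entry sides of the frame rectangles. It meets the walls of the interior only at these *terminals*, and at right angles. We also require a turn on every path from the entry to a leaf. Choose $\delta$ much smaller than the features of these trees.

Let $D_0$ be a large multiple of $N$. From the entry cell, grow a line of $D_0$ cells to a first station. Then realize each edge of the tree as follows. While the remaining distance in the direction of the edge exceeds $D_0$, make the longest jump whose drawn length, including its arrival station, is at most half that distance. Finish with a line of cells, ending at a station or at a frame rectangle.

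Each jump covers a constant fraction of the remaining distance, so there are $O(L)$ jumps. Each edge ends at exactly the intended coordinate in its own direction. The message consists of $R$, the continuation, and the positions of the earlier stations on the branch.

The *skeleton* consists of these pieces, sleeves, stations, and lines. Stations and lines count as having scale 16.

**Lemma 4.7.** *If $K$ is large enough, then for every choice of offsets:*

1. *Every jump has scales $O(b/K)$ and thickness $O(Nb/K)$.*
2. *The skeleton lies in the interior without overlapping itself, and it enters each frame rectangle as a call requires.*
3. *An edge of scale $u$ is at distance at least $u$ from any skeleton edge or wall that it faces across free space.*

*Proof.* A jump containing scale $u$ has length $\Omega(u^2)$, so $u=O(\sqrt a)=O(b/K)$. This gives (1).

The thickness and total sideways drift of all the jumps are therefore $O(NLb/K)$. The skeleton consequently follows the drawn tree closely. The error at the entry is corrected at the first turn on each branch, so the frame rectangles are entered within the required distance of their midpoints.

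Within one jump, (3) is Lemma 4.6. A column of scale $u>32$ lies at distance $\Omega(Nu^2)$ from both of its stations and extends only $O(Nu)$ sideways. Stations are large, so the realization of each tree edge stays inside a cone of slope $1/2$ at each of its ends. This separates consecutive jumps, edges with a common endpoint, and edges from the walls they approach. All other pairs are $\Omega(b)$ apart. ∎

**Filling the sleeves.** A tip shows its piece's type and a join flag on its two lateral sides. Every site shows its position, its piece's type, and the matching flag. When a piece attaches, a join therefore grows on each side of each tip.

Each of these joins learns the *report* of the contact, which consists of the two types and the offset. It starts the plan of Lemma 4.3 for its half of the sleeve. That plan shows the report, with a join flag, at two places on the outer wall of the half. One is at abscissa $8.5u^2$, fixed relative to the socket. The other is $u^2/2$ west of $q_0$, fixed relative to the later piece.

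**Filling the faces.** A *face* is a connected component of the interior with the skeleton removed. Along the skeleton, its boundary alternates between sleeves and rigid parts. A rigid part is a piece, or a group of stations and lines together with adjoining pieces of a last column.

A face inside a jump has at most four sleeves. Every other face is bounded by walls and by the portion of the skeleton between two consecutive terminals. It has $O(L^2)$ sleeves, because only rows 0 and $N$ contribute to it.

No single cell initially knows the shape of a face, so we collect the reports by walking along its boundary. In a face inside a jump, the walk starts from the report of one designated sleeve. In any other face, it starts from the first of the two terminals, which knows $R$ and the stations on its own branch.

At each step, the walk knows the position of the next rigid part. It also knows that part's outline, from the piece types, from the list of stations, or by replaying the rule for choosing jumps. It fills a *collar*, a strip of width $u/16$ along the boundary, where $u$ is the local scale. The collar ends at the report on the next sleeve whose position is fixed relative to that rigid part. A join there adds the report to the walk's list and starts the next step.

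After the last sleeve, the walk knows the whole face, and it fills the *remainder* left by the collars and joins.

**Lemma 4.8.** *Each collar and each remainder is a plan consisting of one shape. It is determined by the information available when it is started.*

*Proof.* A collar follows the preceding sleeve, one rigid part, and the rectangle of the next sleeve that is fixed to that part. All these positions are known. By Lemma 4.7(3), the collar meets no other part of the boundary. Removing the collars thus leaves the face connected and leaves gaps of width $\Omega(u)$ beside edges of scale $u$.

These shapes have $O(L^2)$ corners and descriptions of $O(L^3)$ bits. Consider a corridor with a side along the skeleton or a collar, and let $u$ be the largest scale on its sides. It has width $\Omega(u)$ and length $O(L^2Nu^2)$. A corridor between two walls has width $\Omega(b)$ and length at most $a\le b^2$. So all these shapes are $N^{O(1)}$-wide. ∎

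This completes the implementation of a call. Sleeves, collars, and remainders start new plans and discard the old continuation. Messages therefore have $O(L^3)$ bits at every depth of the recursion, with a constant independent of $N$ and $K$. This justifies our choice of $N$.

The tile system has one root type for each piece type. It also has a *main root*, with root tile $s$, whose plan is the single shape $U$.

### 4.5 Correctness

Fix a root. A *scenario* chooses a tight offset for every piece attached by its plan, including those in recursive calls. It does not specify the inner workings of these pieces.

A scenario partitions the root's shape into cells and pieces. It also determines an acyclic graph of *events*, each of which places a brick or attaches a piece. The predecessors of an event are the events supplying the bricks or pieces to which it binds. For a piece in column 1, we count the whole departure station among them. The existence of an event, and what it does, depend only on the choices at its ancestors and its own choice.

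Give the main root an order $j^*=O(L)$ greater than the order of every jump.

**Lemma 4.9.** *If $K$ is a sufficiently large polynomial, then in every scenario of every root:*

1. *All attached pieces have smaller order than the root.*
2. *These pieces occupy at most a fraction $1/(4\Pi)$ of the root's shape.*
3. *The event graph has depth at most a polynomial $D$.*

*Proof.* A piece of scale $u$ has thickness $O(Nu)$. By Lemma 4.7(1), the jumps inside it have scales $O(Nu/K)<u$. This proves (1).

The pieces in the skeleton of one call occupy a fraction $O(NL/K)$ of its rectangle. Every recursive call lies in a frame rectangle or in the interior, so it has at most $0.95$ times the area. The recursion thus has depth $O(L)$, and calls at the same depth are disjoint. The total fraction is $O(NL^2/K)$. Since $\Pi$ does not depend on $K$, (2) follows.

For (3), let $E(A)$ bound the depth, counted from the entry, of the cells on non-entry sides of a call of area at most $A$. Such a cell depends only on the stations, lines, and piece attachments of the skeleton, and on a non-entry side of one frame rectangle. Hence
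$$E(A)\le L^{O(1)}+E(A/100),$$
and $E$ is polynomial. By Lemma 4.5, every boundary cell of every shape in a plan then has polynomial depth, counted from the start of that plan.

Let $E'(A)$ bound the depth of all events in a call. A dependency path passes through the skeleton, at most one half of a sleeve, $O(L^2)$ collars, and at most one remainder. It leaves every rectangle that it crosses through a non-entry side. Only in its last rectangle can it end at an arbitrary event. Therefore
$$E'(A)\le L^{O(1)}+E'(0.95A),$$
and $E'$ is polynomial as well. ∎

A piece may attach before it is complete, since only its tips are needed. The next lemma shows that this does no harm.

**Lemma 4.10.** *Every producible assembly is a free tile, a free domino, or a partial execution of a scenario of one outermost root, whose attached pieces are themselves such partial executions. Every reaction forms a domino or performs an event.*

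*Proof.* We use induction on the number of reactions. Lemma 4.4 handles reactions involving free bricks. In a partial execution, the only exposed input glues are the tips of the outermost piece.

Suppose two partial executions $\alpha$ and $\beta$ attach. If a tip of $\beta$ binds to $\alpha$, then $\beta$ has smaller order than $\alpha$, or has the same order and a later role. So bonds cannot run in both directions, and we may assume that both tips of $\beta$ bind to $\alpha$.

No piece has sockets for both plugs of $\beta$, and the jumps inside a piece have smaller order. The tight tip of $\beta$ must therefore bind within a jump under way in $\alpha$, at a permitted offset.

Suppose first that the role of $\beta$ in this jump is vacant. Whatever its variant, the loose plug lies in the sleeve reserved for its contact. The halves of that sleeve have not been started, so it contains nothing except possibly the socket of the correct predecessor. The rule for sites then ensures that the reaction is an event.

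Suppose instead that a piece $\beta'$ already has this role. The bodies of $\beta$ and $\beta'$ differ in position by less than a unit. Take a T-shaped disc containing both of their T-junctions, with its three ends cut across the middles of the arms.

Each of the two pieces has grown from its root to both tips. The junction and arms are separate shapes of its plan, so each piece contains a connected set of tiles in the disc that reaches all three ends. If the two sets were disjoint, then they, the three ends, and a point outside the disc would give a plane drawing of $K_{3,3}$. Hence $\beta$ overlaps $\beta'$, and the reaction is impossible. ∎

By induction on order, every partial execution can be completed. A complete main assembly has the shape $U$ scaled by $B$. It is terminal, since it has no outward start flag, join flag, site, or tip.

Finally, delete every tile type that occurs in no complete main assembly. All complete pieces of one type have the same shape and the same tips, so any one can replace any other. The deletion therefore removes nothing needed to complete a remaining root. It also ensures that every remaining tile, domino, and piece can be incorporated into a main assembly.

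Thus every producible assembly can grow into the target shape, and every terminal assembly has that shape.

### 4.6 Assembly time

*Proof of Theorem 4.2.* Only the time bound remains. Let $c=1/(2|T|)$, and give every tile type other than a root tile concentration $c$. For a root type $P$, let $|P|$ be the number of tiles in its complete shape, and give its root tile concentration
$$\gamma_P=\frac{c}{8\Pi|P|}.$$
These concentrations sum to at most 1.

**Supply.** Assemblies containing roots have total mass at most $\sum_P\gamma_P|P|\le c/8$. The two tiles of a domino react only with each other, so each has free concentration $c/(1+ct)$. From time $2/c$ onward, every brick therefore has free concentration at least $c/2$.

By Lemma 4.9(2), a root of type $Q$ attaches at most $|Q|/(4\Pi|P|)$ pieces of type $P$. The total concentration of attached pieces of type $P$ is thus always at most
$$\sum_Q\gamma_Q\frac{|Q|}{4\Pi|P|}\le\frac{\gamma_P}{4}.\tag{1}$$

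Call an order *supplied* if, for every type $P$ of that order, the free complete pieces of type $P$ have total concentration at least $\gamma_P/2$. Consider a vacant role in column $i$ of a jump of supplied order, whose predecessors are present and complete. By Lemma 4.6(2), it is filled at rate at least
$$|W_i|\cdot\min_P\frac{\gamma_P}{2}\ \ge\ \frac{u_i^3}{(100N)^2}\cdot\frac{c}{16\Pi\cdot O(B^2Nu_i^3)},$$
where $P$ ranges over the types for that role. **The scale cancels.** Let $\lambda\le c/2$ be a common lower bound on these rates, with $1/\lambda$ polynomial.

**Progress.** Let $Z$ bound the number of events of any root, with $\log Z$ polynomial. For a root $\rho$ in an assembly, let $k$ be the least depth at which some event has not occurred. The events at that depth are determined by those that have already occurred. Let $\mu\le Z$ be the number of them still missing, and put
$$\varphi(\rho)=\mu\,(2Z)^{D-k}.$$
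Put $\varphi(\rho)=0$ if no event is missing. Then $\varphi\le A/4$, where $A=4Z(2Z)^D$.

No reaction increases $\varphi(\rho)$, and each of the $\mu$ missing events lowers it by at least $\frac12(2Z)^{D-k}$. Suppose that $t\ge2/c$, that all orders below that of $\rho$ are supplied, and that the pieces attached by $\rho$ are complete. Each of the $\mu$ events then has rate at least $\lambda$. So $\varphi(\rho)$ decreases at rate at least $\lambda\varphi(\rho)/2$.

Define
$$F_j(t)=\sum_\alpha[\alpha](t)\sum_{\rho\text{ in }\alpha\text{ of order }j}\varphi(\rho).$$
If a root of order $j$ has an incomplete attached piece, then its shape contains a root of lower order with $\varphi\ge1$. Any root lies within at most one root of order $j$. Hence, once $t\ge2/c$ and all orders below $j$ are supplied,
$$F_j'\le-\frac\lambda2\Big(F_j-\frac A4\sum_{i<j}F_i\Big).$$
The corresponding inequalities hold for all lower orders. Put $\Phi_j=\sum_{i\le j}A^{j-i}F_i$. Summing the inequalities with these weights gives
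$$\Phi_j'\le-\frac\lambda4\,\Phi_j.\tag{2}$$

**Induction on order.** We always have $\Phi_j\le A^{j+1}$. Put $\gamma=\min_P\gamma_P$ and
$$\Delta=\frac4\lambda\ln\frac{4A^{j^*+1}}{\gamma},$$
which is polynomial.

Suppose all orders below $j$ are supplied from time $2/c+(j-1)\Delta$ onward. By (2), $\Phi_j\le\gamma/4$ from time $2/c+j\Delta$ onward. Every incomplete piece of order $j$ contributes at least 1 to $\Phi_j$, so such pieces have total concentration at most $\gamma/4$. Together with (1), this shows that order $j$ is supplied from that time onward.

Let $t^*=2/c+j^*\Delta$. Applying (2) to $j=j^*$ shows that, for $t\ge t^*$, incomplete main assemblies have total concentration at most $\frac\gamma4e^{-\lambda(t-t^*)/4}$. By Lemma 2.2, the timekeeper $s$ is unfinished at such a time with probability at most $\frac14e^{-\lambda(t-t^*)/4}$. Therefore
$$\mathsf T(\mathcal T,C,s)\le t^*+1/\lambda=L^{O(1)}.\qquad∎$$

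*Proof of Theorem 4.1.* Bounded $n$ can be hard-coded. Otherwise take $L=\Theta(\log n)$, let $B$ be as in Theorem 4.2, and write $n=qB+r$ with $0\le r<B$. Apply the construction to the $q\times q$ square.

If $r>0$, let each cell on the top or right boundary start a hard-coded block with only $r$ rows, built as in Lemma 4.4. The missing $r\times r$ corner is filled cooperatively from the two blocks beside it. This adds polynomially many tile types and polynomial depth to the events of the main root, so the analysis is unchanged. ∎

## 5 Open questions

1. Theorems 3.1 and 4.1 determine the optimal time only up to the exponent of $\log n$, and the exponent in our construction is large. Can a square be assembled in time $O(\log n)$?

2. Can polylogarithmic time be achieved with the optimal $O(\log n/\log\log n)$ tile types?

3. For which widths $w$ can an $n\times w$ rectangle be assembled in polylogarithmic time? Theorem 4.2 covers widths of about $\sqrt n$ and above.

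4. The construction depends on two idealizations in the model of [3]. Rate constants do not depend on size, and attachment requires only that two assemblies not overlap, with no collision-free path between them in the plane. How much of the speedup survives if either assumption is dropped?
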